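\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
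\title[Norms, valuations, and the ratio of colength to multiplicity]{Norms, valuations, and a short proof of the Lech and St\"uckrad--Vogel bounds for modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a $d$-dimensional finitely generated module over a Noetherian local ring $(R,\fm)$. Klein, Ma, Quy, Smirnov and Yao showed that, as $I$ runs through the $\fm$-primary ideals, the ratio $l(M/IM)/e(I,M)$ is at least $1/(d!\,e(R/\Ann(M)))$, and that it stays bounded if $\widehat M$ is equidimensional. We give short elementary proofs of both statements. The upper bound comes from applying Gauss's lemma to the norm of one polynomial, and its constant is explicit. The lower bound comes from factoring out one general element of $M$. As an application, we recover the uniform estimate of the same authors for Koszul homology.
\end{abstract}

\maketitle

\section{Introduction}

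Lech showed in \cite[Theorem 3]{Lech60} that multiplicity never exceeds a fixed multiple of colength: every $\fm$-primary ideal $I$ of a $d$-dimensional Noetherian local ring $(R,\fm)$ satisfies
\begin{equation}\label{eqn:Lech}
e(I,R)\le d!\,e(R)\,l(R/I).
\end{equation}
Here $e(I,M)=\lim_{q\to\infty}s!\,l(M/I^qM)/q^s$ with $s=\dim M$, and $e(R)=e(\fm,R)$. St\"uckrad and Vogel \cite{SV96} asked for an inequality in the opposite direction. They showed that $l(M/IM)/e(I,M)$ can be bounded independently of $I$ only if $M$ is \emph{quasi-unmixed}, meaning that $\widehat M$ is equidimensional, and they conjectured that this condition suffices. Klein, Ma, Quy, Smirnov and Yao proved the conjecture and extended \eqref{eqn:Lech} to modules. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem A]{KMQSY}:

\begin{maintheoremA}[Theorems \ref{Thm:Upper} and \ref{Thm:Lower}]
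Let $M\ne0$ be a finitely generated module of dimension $d$ over a Noetherian local ring $(R,\fm)$, and put $\ol R=R/\Ann(M)$. Write $m(M)$ for the infimum and $n(M)$ for the supremum of $l(M/IM)/e(I,M)$ over the ideals $I$ with $\sqrt{I+\Ann(M)}=\fm$. Then
\[
m(M)\ge\frac1{d!\,e(\ol R)},
\]
and $n(M)<\infty$ whenever $M$ is quasi-unmixed.
\end{maintheoremA}

In \cite{KMQSY} the upper bound has two substantial inputs. Vasconcelos's homological degree \cite{Vas98}, or in a second version a duality estimate for Koszul homology, bounds $l(M/IM)$ by a sum of multiplicities $e(I,R/P)$. Huneke's uniform Artin--Rees theorem \cite{Hun92} then compares these with $e(I,M)$. The lower bound is reduced to complete domains with algebraically closed residue field. There it is deduced from \eqref{eqn:Lech}, Watanabe's theorem on chains of integrally closed ideals \cite{Wat03}, and a length estimate of Celikbas, Dao, Huneke and Zhang \cite{CDHZ12}.

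The closest later work that we know is due to Ma, Quy and Smirnov. They proved that $l(R/\ol I)\le e(I,R)$ for quasi-unmixed $R$ \cite[Theorem 6]{MQS19}. This can stand in for the uniform Artin--Rees theorem, but it does not bound the colength of $I$ itself, so the homological input remains. In \cite[Section 2]{MQS23} they simplified and extended the results of \cite{Wat03} and \cite{CDHZ12}, still working with chains over an algebraically closed residue field.

Our proof of Theorem A uses none of these results except \eqref{eqn:Lech}, and we include a short proof of that as well. For the upper bound, the essential case is a complete domain $R$, which is finite of some rank $r$ over a regular local ring $A$. By taking a norm we show that
\begin{equation}\label{eqn:Key}
(I^q\cap A)^r\subseteq\ol{(I\cap A)^q}\qquad\text{for all }q\ge1.
\end{equation}
It follows that $e(I\cap A,A)\le r^de(I,R)$. This moves the problem to $A$, where colength is at most multiplicity, and gives $n(R)\le r^d\mu_A(R)$, with $\mu_A$ the minimal number of generators over $A$. The exponent $r$ in \eqref{eqn:Key} cannot be lowered:

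\begin{example}
Take $A=k[[z^r]]\subseteq R=k[[z]]$, $I=(z)$ and $q=r$. Then $I^q\cap A$ and $I\cap A$ both equal the maximal ideal of the discrete valuation ring $A$, so the two sides of \eqref{eqn:Key} coincide.
\end{example}

For the lower bound, we show that a general element $u\in M$ has a colon ideal $IM:_Ru$ with the same multiplicity as $I$ on every component of $M$. Passing from $M$ to $M/Ru$ then proves the inequality by induction on $l(M/IM)$.

The tools are classical. Reduction to a regular subring is a standard route to \eqref{eqn:Lech}; see \cite{Lech60} and \cite[Theorem 3.1]{HSV17}. Forming the norm of an ideal from a polynomial whose coefficients generate it goes back to Kronecker. For related uses of norms see \cite[Section 1]{BdFF12} and \cite{LP26}. The choice of $u$ imitates the usual choice of an element of an ideal that has the least possible value under finitely many valuations.

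The estimate for $I\cap A$ also shortens the proof of the main application, \cite[Theorem B]{KMQSY}. For $\ux=x_1,\dots,x_d$ we write $\ux^t=x_1^t,\dots,x_d^t$.

\begin{maintheoremB}[Theorem \ref{Thm:Koszul}]
If $M$ is quasi-unmixed of dimension $d$, then there is a constant $K$ such that
\[
l(H_i(\ux^t;M))\le \frac K{t^i}\,l(M/(\ux^t)M)
\]
for every system of parameters $\ux$ of $M$, every $t\ge1$ and $1\le i\le d$.
\end{maintheoremB}

Section 2 contains the upper bound in Theorem A and Section 3 the lower bound. Section 4, which is not needed for Theorem A, proves Theorem B. The Appendix proves \eqref{eqn:Lech}.

\section{Finiteness of $n(M)$: contracting to a regular subring}

Modules are finitely generated throughout. Since $I$ may be replaced by $I+\Ann(M)$, we only need to consider $\fm$-primary ideals. We begin by listing the textbook facts about a Noetherian local ring $(R,\fm)$ that will be used.

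\begin{enumerate}
\item[(F1)] On modules $L$ of dimension at most $d$, the number $e_d(I,L)=\lim_q d!\,l(L/I^qL)/q^d$ is additive in short exact sequences. It equals $\sum_P l_{R_P}(L_P)\,e(I,R/P)$, summed over the $P\in\Supp(L)$ with $\dim R/P=d$ \cite[Section 11.2]{HS06}.
\item[(F2)] If $R$ is a domain, the integral closure $\ol I$ is the intersection of the ideals $IV\cap R$, where $V$ runs through the valuation rings between $R$ and its fraction field. If $I$ is $\fm$-primary, then $e(\ol I,R)=e(I,R)$ \cite[Propositions 6.8.2 and 11.2.1]{HS06}.
\item[(F3)] Base change to $\widehat R$ or to $R(T)=R[T]_{\fm R[T]}$ preserves dimensions, lengths and multiplicities. If the residue field is infinite, as it is for $R(T)$, then every $\fm$-primary ideal $I$ contains a parameter ideal $(\uy)$ of the same multiplicity \cite[Sections 8.3 and 8.4]{HS06}. In a regular local ring $e((\uy),R)=l(R/(\uy))$, and hence $l(R/I)\le e(I,R)$ for any residue field.
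\item[(F4)] A complete local domain is module-finite over a regular local subring with the same residue field \cite[Theorem 29.4]{Mat86}.
\end{enumerate}

\begin{theorem}\label{Thm:Upper}
If $M\neq0$ is a quasi-unmixed module over a Noetherian local ring $(R,\fm)$, then $n(M)<\infty$.
\end{theorem}

\begin{proof}
By (F3) we may take $R$ complete and $M$ equidimensional. Let $d=\dim M$, and let $I$ be $\fm$-primary.

Suppose first that $M=R$ is a domain. Choose $A\subseteq R$ as in (F4), let $r$ be the rank of $R$ over $A$, and put $J_q=I^q\cap A$. Lengths over $A$ and over $R$ agree, and $A/J_q$ embeds in $R/I^q$. In particular $J_q$ is primary to the maximal ideal of $A$. Lemma \ref{lem:Norm} below gives $J_q^{\,r}\subseteq\ol{J_1^{\,q}}$. By (F2) and \eqref{eqn:Lech} for the regular ring $A$, we get
\[
q^de(J_1,A)=e(J_1^{\,q},A)\le e(J_q^{\,r},A)=r^de(J_q,A)\le r^dd!\,l(A/J_q)\le r^dd!\,l(R/I^q).
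\]
Dividing by $q^d$ and letting $q\to\infty$ yields
\begin{equation}\label{eqn:Contract}
e(I\cap A,A)\le r^de(I,R).
\end{equation}
The module $R/I$ is generated over $A/J_1$ by $\mu=\mu_A(R)$ elements. So (F3) gives
\[
l(R/I)\le\mu\,l(A/J_1)\le\mu\,e(J_1,A)\le\mu r^de(I,R),
\]
that is, $n(R)\le\mu r^d$.

In general, take a prime filtration of $M$ with factors $R/Q_1,\dots,R/Q_s$, and choose $P_j\in\Min(M)$ contained in $Q_j$. Equidimensionality gives $\dim R/P_j=d$, so $e(I,R/P_j)\le e(I,M)$ by (F1). Therefore
\[
l(M/IM)\le\sum_{j=1}^s l(R/(I+Q_j))\le\sum_{j=1}^s l(R/(I+P_j))\le\Big(\sum_{j=1}^s n(R/P_j)\Big)e(I,M),
\]
and each $n(R/P_j)$ is finite by the first case.
\end{proof}

\begin{lemma}\label{lem:Norm}
Let $A$ be a normal Noetherian local domain, and let $R\supseteq A$ be a domain that is module-finite of rank $r$ over $A$. Let $I$ be an ideal of $R$ and put $J_q=I^q\cap A$. Then $J_q^{\,r}\subseteq\ol{J_1^{\,q}}$ for all $q\ge1$.
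\end{lemma}

\begin{proof}
We may assume $I\neq0$. Let $F\subseteq E$ be the fraction fields of $A\subseteq R$, and let $\Omega$ be an algebraic closure of $E$. List the $F$-embeddings $E\to\Omega$ as $\sigma_1,\dots,\sigma_r$, each repeated as many times as the inseparable degree of $E/F$. Write $I=(x_0,\dots,x_k)$ and set
\[
f=x_0+x_1T+\dots+x_kT^k,\qquad g=\prod_{j=1}^r\sigma_j(f),
\]
where $\sigma_j$ acts on coefficients. The characteristic polynomial of $f$ for the extension $E(T)/F(T)$ is $\chi(X)=\prod_j(X-\sigma_j(f))$. Its coefficients lie in $F(T)$ and are integral over the normal ring $A[T]$, so they lie in $A[T]$. Its constant term is $\pm g$, and $\chi(f)=0$. Hence $g\in A[T]\cap fR[T]$, so \emph{all coefficients of $g$ lie in $J_1$.}

Let $v$ be a valuation of $F$ that is nonnegative on $A$, and extend it to $\Omega$. It is nonnegative on each $\sigma_j(R)$, because this ring is integral over $A$. For an ideal of $A$ or a polynomial over $\Omega$, let $v(-)$ denote the least value of an element or of a coefficient. By Gauss's lemma, $v$ is additive on products of polynomials.

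An element of $J_q$ is an $R$-linear combination of monomials of degree $q$ in the $x_i$, and it is fixed by $\sigma_j$. Thus $v(J_q)\ge q\,v(\sigma_j(f))$ for every $j$. Summing over $j$, we find
\[
r\,v(J_q)\ge q\sum_{j=1}^rv(\sigma_j(f))=q\,v(g)\ge q\,v(J_1).
\]
Since $v$ was arbitrary, the lemma follows from (F2).
\end{proof}

\begin{remark}
If the complete local domain $R$ has a coefficient field $k$, we can take $A=k[[\uy]]$ for any system of parameters $\uy$. Then $\mu=l(R/(\uy))$ and $r=e((\uy),R)$. So a single parameter ideal controls all $\fm$-primary ideals:
\[
n(R)\le l(R/(\uy))\cdot e((\uy),R)^d.
\]
\end{remark}

\section{The lower bound: factoring out a general element}

We turn to the other half of Theorem A. The element to be factored out is supplied by the following lemma.

\begin{lemma}\label{lem:General}
Let $(R,\fm)$ be a Noetherian local ring with infinite residue field, $I$ an $\fm$-primary ideal, and $L\ne0$ an $R$-module. Then there is $u\in L$ such that $J=IL:_Ru$ is $\fm$-primary and $e(J,R/P)=e(I,R/P)$ for all $P\in\Min(L)$.
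\end{lemma}

\begin{proof}
For $P\in\Min(L)$, fact (F2) expresses $\ol{I(R/P)}$ as an intersection of ideals $IV\cap(R/P)$. These all contain $I(R/P)$, which has finite colength, so finitely many $V$ suffice. Let $V_1,\dots,V_s$ be the valuation rings obtained in this way from all $P\in\Min(L)$.

The fraction field $F_j$ of $V_j$ is the residue field of a prime in $\Supp(L)$. Hence $L\otimes_RF_j\ne0$, and there is a nonzero $R$-linear map $\varphi_j\colon L\to F_j$. The $V_j$-module spanned by its image is finitely generated, hence cyclic. After rescaling $\varphi_j$ we may assume that this module is $V_j$. Then $L_j=\varphi_j^{-1}(\fm_{V_j})$ is a proper submodule of $L$. By Nakayama's lemma its image in $L/\fm L$ is a proper subspace. Since $R/\fm$ is infinite, we can choose $u\in L$ outside every $L_j$.

If $au\in IL$, then $a\varphi_j(u)\in IV_j$. As $\varphi_j(u)$ is a unit of $V_j$, the image of $a$ lies in $IV_j$ for every $j$. Thus $I\subseteq J$ and $J(R/P)\subseteq\ol{I(R/P)}$ for every $P\in\Min(L)$. In particular $J$ is proper, hence $\fm$-primary, and the multiplicities agree by (F2).
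\end{proof}

\begin{theorem}\label{Thm:Lower}
Let $M\neq0$ be a module of dimension $d$ over a Noetherian local ring $(R,\fm)$, and put $\ol R=R/\Ann(M)$. Then every $\fm$-primary ideal $I$ satisfies
\[
e(I,M)\le d!\,e(\ol R)\,l(M/IM).
\]
\end{theorem}

\begin{proof}
Replace $R$ by $\ol R$ and then by $R(T)$, so that $\dim R=d$ and the residue field is infinite. We show that
\[
e_d(I,L)\le d!\,e(R)\,l(L/IL)
\]
for \emph{every} $R$-module $L$, by induction on $l(L/IL)$. If this length is zero, then $L=0$. Otherwise take $u$ and $J$ from Lemma \ref{lem:General} and put $N=L/Ru$. There is an exact sequence
\[
0\to R/J\xrightarrow{\ \cdot u\ }L/IL\to N/IN\to0,
\]
so the induction hypothesis applies to $N$. A prime $P\in\Supp(Ru)$ with $\dim R/P=d$ belongs to $\Min(L)$. Hence (F1) and the lemma give $e_d(I,Ru)=e_d(J,Ru)$, and this is at most $e(J,R)$ because $Ru$ is a quotient of $R$. Applying \eqref{eqn:Lech} to $J$, we conclude that
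\begin{align*}
e_d(I,L)&=e_d(I,Ru)+e_d(I,N)\\
&\le d!\,e(R)\big(l(R/J)+l(N/IN)\big)=d!\,e(R)\,l(L/IL).\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem A.

\begin{remark}
The induction works with any constant $c$ in place of $d!\,e(R)$, provided $e(J,R)\le c\,l(R/J)$ for all $\fm$-primary $J$. When the residue field is infinite, it therefore gives the sharper bound $m(M)\ge m(\ol R)$.
\end{remark}

\section{An application: uniform bounds for Koszul homology}

We deduce Theorem B along the lines of \cite[Section 4]{KMQSY}, from which we take the comparison of two Koszul complexes and the use of duality. What changes is that \eqref{eqn:Contract} replaces the induction on dimension in \cite[Theorem 4.7]{KMQSY}. Write $h(\ux;L)=\sum_il(H_i(\ux;L))$.

\begin{lemma}\label{lem:Total}
For a complete Noetherian local domain $(R,\fm)$ there is a constant $C$ such that $h(\ux;R)\le2^kC\,e((\ux),R)$ whenever $\ux=x_1,\dots,x_k$ generates an $\fm$-primary ideal.
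\end{lemma}

\begin{proof}
Choose $A\subseteq R$ as in (F4), let $\beta$ be the sum of the Betti numbers of $R$ over $A$, and put $J=(\ux)\cap A$. By \eqref{eqn:Contract} it is enough to show that $h(\ux;R)\le2^k\beta\,e(J,A)$. After base change to $A(T)$, we may assume that $J$ contains a system of parameters $\uy$ of $A$ with $l(A/(\uy))=e(J,A)$. Since $H_i(\uy;R)=\Tor_i^A(A/(\uy),R)$, we have $h(\uy;R)\le\beta\,e(J,A)$.

By the long exact sequence of Koszul homology, appending an element to a sequence at most doubles $h$. It exactly doubles $h$ if the element lies in the ideal generated by the sequence. Hence $h(\ux;R)\le h(\ux,\uy;R)\le2^kh(\uy;R)$.
\end{proof}

\begin{theorem}\label{Thm:Koszul}
Let $M$ be a quasi-unmixed module of dimension $d$ over a Noetherian local ring $R$. There is a constant $K$ such that $l(H_i(\ux^t;M))\le Kt^{-i}\,l(M/(\ux^t)M)$ for every system of parameters $\ux$ of $M$, every $t\ge1$ and $1\le i\le d$.
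\end{theorem}

\begin{proof}
Fix $i$. We may assume that $M$ is faithful and that $R$ is complete, hence a quotient of a regular local ring $S$, say of dimension $c$. We first recall a duality estimate (compare \cite[Theorem 3.16]{Sch98}). Lift $\ux$ to $S$. The homology of the Koszul complex $K_\bullet(\ux;M)$ has finite length, so the cohomology of $\RHom_S(K_\bullet(\ux;M),S)$ in degree $c+i$ is $\Ext_S^c(H_i(\ux;M),S)$. This module has the same length as $H_i(\ux;M)$. It is also filtered by subquotients of the terms $E_2^{a,b}=H^a(\ux;\Ext_S^b(M,S))$, $a+b=c+i$, of the other hypercohomology spectral sequence. Only $a\le d$ contributes, and then $\dim\Ext_S^b(M,S)\le c-b\le d-i$. Taking prime filtrations of these modules and using the self-duality of the Koszul complex, we get
\[
l(H_i(\ux;M))\le\sum_{P\in\Lambda}h(\ux;R/P),
\]
where $\Lambda$ is a finite list of primes of $R$, independent of $\ux$, with $\dim R/P\le d-i$.

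Let $P\in\Lambda$, $s=\dim R/P$ and $I=(\ux)$. Since $\Ann(M/PM)=P$, the two halves of Theorem A give
\[
e(I,R/P)\le e(I,M/PM)\le s!\,e(R/P)\,l(M/IM)\le s!\,e(R/P)\,n(M)\,e(I,M).
\]
The ideals $(\ux^t)$ and $I^t$ have the same integral closure, so $e((\ux^t),R/P)=t^se(I,R/P)$. Applying the duality estimate and Lemma \ref{lem:Total} to $\ux^t$, we obtain a constant $K$, independent of $\ux$ and $t$, with
\[
l(H_i(\ux^t;M))\le Kt^{d-i}e(I,M)=Kt^{-i}e((\ux^t),M)\le Kt^{-i}\,l(M/(\ux^t)M).\qedhere
\]
\end{proof}

\appendix
\section{Lech's inequality for rings}

We prove \eqref{eqn:Lech}, so that Theorem A rests on textbook material only. This argument is not new: \eqref{eqn:Step} below is \cite[Lemma 5.1]{HMQS}, and the induction on colength is also used in \cite{HSV17} and \cite[Section 5]{HMQS}.

We use induction on $d$. If $d=0$, then $e(I,R)=l(R)=e(R)$ and we are done. Let $d\ge1$. We may assume that the residue field is infinite. Factoring out $H^0_\fm(R)$ preserves multiplicities and does not increase colengths, so we may also assume that $R$ has positive depth. A superficial element $x$ for $\fm$ is then a nonzerodivisor, and $R'=R/(x)$ has dimension $d-1$ and multiplicity $e(R)$ \cite[Section 8.5 and Proposition 11.1.9]{HS06}.

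For any $\fm$-primary ideal $\fa$ and any $y\in R$ we have $l(R/\fa)=l(R/(\fa:y))+l(R/(\fa,y))$. Take $\fa=I^q$ and $y=x^q$. Since $(I:x)^q\subseteq I^q:x^q$, and since the powers of $x$ filter $R/(I^q,x^q)$ by $q$ quotients of $R'/I^qR'$, we get
\[
l(R/I^q)\le l(R/(I:x)^q)+q\,l(R'/I^qR').
\]
Multiply by $d!/q^d$ and let $q\to\infty$. With the unit ideal given multiplicity $0$, this yields
\begin{equation}\label{eqn:Step}
e(I,R)\le e(I:x,R)+d\,e(I,R').
\end{equation}
Now $l(R/I)=l(R/(I:x))+l(R'/IR')$, and the last term is positive. By a second induction, on colength, $e(I:x,R)\le d!\,e(R)\,l(R/(I:x))$. By the induction on dimension, $d\,e(I,R')\le d!\,e(R)\,l(R'/IR')$. Substituting both into \eqref{eqn:Step} proves \eqref{eqn:Lech}.\qed

\end{document}
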